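# Chern number two topological superfluids of Rashba spin-orbit coupled lattice fermions at arbitrarily strong attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For attractive fermions on the half filled square lattice with spin-orbit coupling (SOC) and a Zeeman field $h$, a topological superfluid (TSF) with Chern number $C=2$ has been predicted to occupy a bounded region of weak interaction $U$. We show that it also occurs at arbitrarily strong attraction, once the Hartree-Fock terms are kept. For SOC angles $\alpha,\beta\in[\pi/3,\pi/2)$ and all sufficiently large $|U|$, we find every global minimizer of the unrestricted Hartree-Fock-Bogoliubov energy near $h=|U|/2$. No ansatz is made for the pairing, charge or spin pattern. The minimizers are a uniform superfluid and its pseudo-spin rotations. They have $C=2$ in a window of width $32t^2\cos\alpha\cos\beta/|U|$, with a gap of up to half this width. Both ends of the window are third order topological transitions into trivial superfluids.

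## I. Introduction

An s-wave attraction, Rashba SOC and a Zeeman field can together produce a TSF on a lattice [1]. Yu, Sun, Ye and Song [2] solved the gap equation on the half filled square lattice and found a $C=2$ TSF at weak interaction. Their TSF ends at a multi-critical point. At larger $|U|$, only a trivial superfluid (SF) and a band insulator (BI) remain, separated by a first order line. Later mean field work treated other parameters and fillings [3,4], and Ref. [4] finds that the topological phases collapse in the narrow band limit. Dynamical mean field and cluster calculations have addressed the critical temperature [5].

Refs. [2,4] keep only a uniform pairing field. They omit the spin Hartree field, which is as large as $h$ at strong coupling, and they do not test inhomogeneous states. Unrestricted minimizers are known for the Hubbard model without SOC or Zeeman field [6], and for radial BCS models in an interval below $T_c$ [7]. Neither result applies here.

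In this paper we remove both restrictions at strong coupling. We prove that the Hartree-Fock-Bogoliubov (HFB) ground state near $h=|U|/2$ is a uniform superfluid that passes through a $C=2$ phase. Table I gives the result at the SOC value used in Ref. [2].

The closest known mechanism is the Hartree shift of Dirac masses behind antiferromagnetic Chern insulators in ionic Hubbard models, found by mean field and numerical methods [8]. Our proof builds on Lieb's flux phase argument [9] and on chessboard estimates [10], which have been developed for fermions in gauge fields in Ref. [11]. It must go beyond these, because the terms that produce the Chern number are not covered by the reflection argument.

We use the Hamiltonian of Ref. [2] in its particle-hole symmetric form,

$$
\begin{aligned}
\hat H={}&-t\sum_i\big(c_i^\dagger e^{i\alpha\sigma_x}c_{i+\hat x}+c_i^\dagger e^{i\beta\sigma_y}c_{i+\hat y}+{\rm h.c.}\big)-h\sum_i c_i^\dagger\sigma_zc_i\\
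&-u\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12),\qquad u=|U|.
\end{aligned}\tag{1}
$$

**Table I.** Ground states at $\alpha=\beta=\pi/3$, $u\gg t$ and $h-u/2=O(t)$. The boundaries have errors $O(t^3/u^2)$.

| $h-u/2$ | Pairing field only [2] | Unrestricted HFB |
|---|---|---|
| below $-5t^2/u$ | BI | SF, $C=0$ |
| $-5t^2/u$ to $3t^2/u$ | BI | TSF, $C=2$, gap up to $4t^2/u$ |
| above $3t^2/u$ | BI | SF, $C=0$ |

Sec. II gives the symmetry analysis, the physical picture and the theorem. Sec. III solves the uniform problem and analyzes the two transitions. Sec. IV proves that this solution is the global minimum. Secs. V and VI discuss signatures and limitations. Two lemmas are proved in the appendices.

## II. Exact symmetry and the strong coupling picture

Set $t=1$, $y=h-u/2$, $(t_1,t_2)=(\cos\alpha,\cos\beta)$, $(\lambda_1,\lambda_2)=(\sin\alpha,\sin\beta)$ and $\varepsilon_i=(-1)^{i_x+i_y}$. We write $\int$ for the Brillouin zone average, $\langle\cdot\rangle$ for the average over sites, and $\mathcal T$ for the trace per site.

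*1. Pseudo-spin symmetry.* Let $\Psi_i=(c_i,\ \varepsilon_i\,i\sigma_yc_i^\dagger)$, with Pauli matrices $\boldsymbol\tau$ acting on its two halves. Since $\sigma_yM^T\sigma_y=M^{-1}$ for $M\in SU(2)$, the quadratic part of Eq. (1) is $\frac12\Psi^\dagger(K-h\sigma_z)\Psi$, where

$$
K=\xi+\mathbf g\cdot\boldsymbol\sigma,\quad \xi=-2(t_1\cos k_x+t_2\cos k_y),\quad \mathbf g=2(\lambda_1\sin k_x,\lambda_2\sin k_y,0).
$$

No $\boldsymbol\tau$ appears, so the pseudo-spin $SU(2)$ symmetry survives both the SOC and the field, as is known [12].

Let $\mathbf S_i$ and $\boldsymbol\eta_i$ be the expectation values of $\frac14\Psi_i^\dagger\boldsymbol\sigma\Psi_i$ and $\frac14\Psi_i^\dagger\boldsymbol\tau\Psi_i$. Then $\eta_i^z$ measures $(n_i-1)/2$, and $\eta^x_i+i\eta^y_i$ measures $\varepsilon_ic^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$. Uniform pairing is therefore Néel order of $\boldsymbol\eta$ in the plane. Néel order along $z$ is a charge density wave.

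*2. The energy functional.* An HFB (quasi-free) state is specified by its generalized density matrix $0\le\Gamma\le1$, whose on-site block is $\frac12+\mathbf S_i\cdot\boldsymbol\sigma+\boldsymbol\eta_i\cdot\boldsymbol\tau$. Wick's theorem gives the energy per site,

$$
E(\Gamma)=\tfrac12\mathcal T(K\Gamma)+\big\langle u|\mathbf S_i|^2-u|\boldsymbol\eta_i|^2-2hS^z_i\big\rangle .
$$

We allow states with any period. Any state on an $\ell\times\ell$ box can be repeated periodically at a cost $O(1/\ell)$ per site, so this class gives the unrestricted HFB energy in the thermodynamic limit.

Define

$$
p_i=\tfrac12-S_i^z+|\boldsymbol\eta_i|,\qquad q_i=\tfrac12-S^z_i-|\boldsymbol\eta_i|,\qquad \mathbf n_i=\boldsymbol\eta_i/|\boldsymbol\eta_i|,
$$

with $\mathbf n_i$ arbitrary where $\boldsymbol\eta_i=0$. The numbers $p_i,q_i$ are diagonal elements of $\Gamma$ in the states $|{\downarrow},\pm\mathbf n_i\rangle$, so $0\le q_i\le p_i\le1$. In these variables

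$$
E(\Gamma)+y+\tfrac u4=\tfrac12\mathcal T(K\Gamma)+\big\langle up_iq_i+u|\mathbf S_i^\perp|^2+y(p_i+q_i)\big\rangle. \tag{2}
$$

*3. Where the polarization changes.* At $t=0$ the exact energy is $\min(-u/4,\,u/4-h)$, so pairs break at $h=u/2$. The pairing-only energy $\Delta^2/u-\max(h,\Delta)$ instead switches at $h=u/4$.

Hopping lowers the energy per site by at most $\frac14\mathcal T|K|\le2$. The ground state energy is concave in $h$ with slope $-2\langle S^z\rangle$, so

$$
\langle S^z\rangle\le\frac{1}{u/2-h}\qquad(h<u/2). \tag{3}
$$

This holds for the exact ground state as well as in HFB theory. At large $u$ it excludes the almost fully polarized BI that the pairing-only theory places just above $h=u/4$.

*4. Physical picture.* At large $u$, Eq. (2) forces $q_i\approx0$, and one fermion level per site remains. The ordinary hopping moves this fermion between parallel pseudo-spins. The SOC creates pairs of these fermions on antiparallel ones.

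Strong SOC thus favors Néel order. The spectrum then has four Majorana cones with a common mass $y$. Virtual hopping splits the masses by $O(1/u)$, and a TSF appears while they have opposite signs.

**Theorem.** *Let $\alpha,\beta\in[\pi/3,\pi/2)$ and $Y\ge1$. There are $u_0$ and $\kappa>0$, depending only on $Y$, such that the following holds for $u\ge u_0$ and $|h-u/2|\le Y$.*

*(i) Let $\Gamma_*$ be the uniform superfluid constructed in Sec. III, with energy $e(h)$ and $p_i=p_*$. Every HFB state satisfies*

$$
E(\Gamma)\ge e(h)+\kappa\mathcal D,\qquad \mathcal D=\Big\langle(p_i-p_*)^2+\sum_{a=\hat x,\hat y}|\mathbf n_i+\mathbf n_{i+a}|^2\Big\rangle. \tag{4}
$$

*The minimizers are exactly $\Gamma_*$ and its global pseudo-spin rotations. They are half filled.*

*(ii) Their quasi-particle gap closes only at the two fields*

$$
h_{c1},h_{c2}=\frac u2+\frac{6(t_1^2+t_2^2)\mp16t_1t_2-4}{u}+O(u^{-2}). \tag{5}
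$$

*They have $|C|=2$ between these fields and $C=0$ outside. The width of the window is $32t_1t_2/u$ and the largest gap in it is $16t_1t_2/u$, both up to a factor $1+O(1/u)$.*

*(iii) Both transitions are third order. Near each of them,*

$$
e(h)=\text{smooth}+\frac{1+O(1/u)}{24\pi\lambda_1\lambda_2}\,|h-h_c|^3+O\big((h-h_c)^4\big). \tag{6}
$$

## III. The uniform superfluid and the transitions at $h_{c1}$ and $h_{c2}$

*1. Self-consistent equations.* Let $P_i=\frac12(1-\sigma_z\,\mathbf n_i\cdot\boldsymbol\tau)$ and $P^\perp=1-P$. For $\mathbf n_i=\varepsilon_i\mathbf n$, consider

$$
H_*=K-\sigma_z(mP+\Lambda P^\perp)=K-h'\sigma_z-\Delta\,\varepsilon_i\,\mathbf n\cdot\boldsymbol\tau, \tag{7}
$$

with $h'=(\Lambda+m)/2$ and $\Delta=(\Lambda-m)/2$. For $\mathbf n$ in the plane, this is the Bogoliubov-de Gennes Hamiltonian of Ref. [2] with $h$ replaced by $h'$. Its eigenvalues $\pm E_\pm$ obey

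$$
\begin{aligned}
E_+^2+E_-^2&=\Lambda^2+m^2+2\xi^2+2g^2,\\
E_+^2E_-^2&=(\xi^2-\Lambda m)^2+g^2(\Lambda^2+m^2+g^2-2\xi^2).
\end{aligned}\tag{8}
$$

In the ground state of $H_*$, symmetry makes $\mathbf S_i$ uniform and parallel to $\hat z$, and makes $\boldsymbol\eta_i$ a multiple of $\varepsilon_i\mathbf n$. Set

$$
W(m,\Lambda)=\tfrac12(m+\Lambda)-\tfrac12\int(E_++E_-).
$$

The Hellmann-Feynman theorem gives $p=\partial_mW$ and $q=\partial_\Lambda W$. Stationarity of Eq. (2) requires

$$
m=y+uq,\qquad \Lambda=y+up. \tag{9}
$$

Equivalently, $\Delta=u|\boldsymbol\eta|$ and $h'=h-uS^z$. The second equation is the Hartree shift.

Let $\zeta=1/\Lambda$, with $m$ bounded. Eq. (8) gives

$$
E_+=\Lambda+\zeta(\xi^2+g^2/2)+O(\zeta^2),\qquad E_-=a_1\sqrt{(m-\zeta\xi^2)^2+a_2g^2}. \tag{10}
$$

Here $E_+-\Lambda$ and $a_{1,2}=1+O(\zeta^2)$ are analytic in $(m,\zeta,k)$. The second derivatives of $E_-$ in $(m,\zeta)$ are $O(1/|\mathbf g|)$, which is integrable. Hence $W$ is a $C^2$ function of $(m,\zeta)$ through $\zeta=0$, and

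$$
\partial_mW\big|_{\zeta=0}=N(m):=\frac12\int\Big(1-\frac{m}{\sqrt{m^2+g^2}}\Big),\qquad -\partial_\zeta W\big|_{m=\zeta=0}=1+\frac{t_1^2+t_2^2}{2}.
$$

With $\ell=\Lambda/u$, Eq. (9) becomes

$$
m=y-\frac{\partial_\zeta W}{u\ell^2},\qquad \ell=\frac yu+\partial_mW,\qquad \zeta=\frac1{u\ell}.
$$

At $1/u=0$ the solution is $m=y$, $\ell=N(y)\in(0,1)$. The Jacobian there is triangular with unit diagonal. The implicit function theorem gives a $C^1$ solution $(m_*,\Lambda_*)$ for $|y|\le Y$ and large $u$, with

$$
m_*=y+O(1/u),\qquad \partial_ym_*=1+O(1/u),\qquad p_*=N(y)+O(1/u). \tag{11}
$$

We take $\Gamma_*$ to be the ground state of $H_*$ for these parameters. It has $\langle\eta^z\rangle=0$, so it is half filled.

*2. Gap and Chern number.* By Eq. (10), the gap can close only at the four momenta where $\mathbf g=0$. The masses there are

$$
\begin{aligned}
m_1&=m_*-4(t_1-t_2)^2/\Lambda_* &&\text{at }(0,\pi),(\pi,0),\\
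m_2&=m_*-4(t_1+t_2)^2/\Lambda_* &&\text{at }(0,0),(\pi,\pi).
\end{aligned}
$$

Each has slope $1+O(1/u)$ in $y$, so each vanishes exactly once. At either zero, $\Lambda_*=u/2+O(1)$ and

$$
y=m_*-uq_*=\frac{8(t_1\mp t_2)^2-4-2(t_1^2+t_2^2)}{u}+O(u^{-2}).
$$

This is Eq. (5).

The cone at $k$ has chirality $\cos k_x\cos k_y$, and the bands are trivial for large $|m|$. Thus $C=\pm({\rm sgn}\,m_1-{\rm sgn}\,m_2)$, in agreement with the criterion of Refs. [1,2].

In the window, Eq. (10) gives the gap $[1+O(1/u)]\min(|m_1|,|m_2|)$. Since $m_1-m_2=16t_1t_2/\Lambda_*$, part (ii) follows.

*3. Order of the transitions.* Near each critical momentum, $E_-^2$ is analytic with a nondegenerate minimum $a_1^2m_j^2$. After a Morse change of variables, the singular part of $\int E_-$ from that cone is $-|m_j|^3/(24\pi\lambda_1\lambda_2)$ times a smooth factor $1+O(1/u)$. Two cones are critical together, and $W$ contains $-\frac12\int E_-$. So $W$ has the singular part $[1+O(1/u)]\,|m_j|^3/(24\pi\lambda_1\lambda_2)$.

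The quantity $e+y+u/4$ is the value of $W-(m-y)(\Lambda-y)/u$ at a nondegenerate stationary point. The singular term shifts this point by $O(m_j^2)$, and the shift changes the value only by $O(m_j^4)$. This proves Eq. (6).

*4. Connection to weak coupling.* Fix $\rho$ strictly between $4(t_1-t_2)^2$ and $4(t_1+t_2)^2$, and follow the curve $h'^2=\Delta^2+\rho$. Every point with $\Delta>0$ is gapped with $|C|=2$. It is self-consistent for $u=\Delta/|\boldsymbol\eta|$ and $h=h'+uS^z$, where

$$
\frac1u=\frac12\int\frac{1+b/(E_+E_-)}{E_++E_-},\qquad b=\xi^2+g^2-\rho .
$$

The integrand is nonnegative, because $(E_+E_-)^2=b^2+4g^2(h'^2-\xi^2)$ and $b<0$ implies $\xi^2<h'^2$. As $\Delta\to0$ it becomes non-integrable at the Fermi surface $\xi^2=g^2+\rho$, so $u\to0$ by Fatou's lemma. As $\Delta\to\infty$, $u\ge2\Delta\to\infty$.

A self-consistent $C=2$ solution therefore exists for every $u>0$, on one continuous branch. We now show that its strong coupling end is the global minimum.

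## IV. The uniform superfluid is the global minimum

Write $\phi_i=(\mathbf n_i,p_i)$, and let $\phi_*$ be any Néel configuration with $p_i=p_*$. We use two small constants, $p_0<p_*/2$ and $\Omega\le1$. They will depend only on $Y$.

*1. A one-body lower bound.* First suppose that every site has either $p_i\ge p_0$ or $p_i=0$. Choose a smooth function $p_0/2\le\vartheta\le1$ with $\vartheta(p)=p$ for $p\ge p_0$, and define

$$
m_i=m_*-(p_i-p_*),\qquad \Lambda_i=y+u\vartheta(p_i),\qquad H[\phi]=K-\sigma_z(m_iP_i+\Lambda_iP_i^\perp).
$$

On every site we have the identity

$$
up_iq_i+y(p_i+q_i)=m_ip_i+\Lambda_iq_i-(m_i-y)p_i .
$$

The on-site part of $H$ contributes $m_i(p_i-\frac12)+\Lambda_i(q_i-\frac12)$ to $\frac12\mathcal T(H\Gamma)$. Also $\mathcal T(H\Gamma)\ge-\frac12\mathcal T|H|$, since $\mathcal TH=0$. Dropping $u|\mathbf S^\perp|^2$ from Eq. (2) gives

$$
E(\Gamma)+y+\tfrac u4\ \ge\ \mathcal L[\phi]:=\big\langle\tfrac12(m_i+\Lambda_i)-(m_i-y)p_i\big\rangle-\tfrac14\mathcal T|H[\phi]|. \tag{12}
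$$

Equality holds for $\Gamma_*$.

*2. Two lemmas.* The low energy part of $H$ is approximately

$$
L=P(K-m_i\sigma_z)P .
$$

Let $F(x)=\sqrt{x^2+\Omega^2}$, and let $\mathcal T_P$ be the trace per site on the range of $P$. Put $\mathcal E=\sqrt{\Omega^2+m_*^2+g^2}$ and $w=\int\mathcal E^{-1}$. Note that $w$ is bounded below by a positive constant depending only on $Y$.

**Lemma 1.** *We have $w<1$ and, for every periodic $\phi$,*

$$
\mathcal T_PF(L)\le2\int\mathcal E+w\langle m_i^2-m_*^2\rangle-\frac w{200}\Big\langle\sum_a|\mathbf n_i+\mathbf n_{i+a}|^2\Big\rangle, \tag{13}
$$

*with equality at $\phi_*$.*

The second lemma uses a norm $\|\cdot\|_{\rm loc}$ on operators that depend smoothly and quasi-locally on $\phi$. It is defined in Appendix B.

**Lemma 2.** *(a) Let $\chi$ be a convolution with a scalar kernel bounded by 1, for example the identity. Then*

$$
\mathcal T(\chi A[\phi])-\mathcal T(\chi A[\phi_*])=b_A\langle p_i-p_*\rangle+O(\|A\|_{\rm loc}\,\mathcal D),
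$$

*where $b_A$ is independent of $\phi$ and the implied constant is absolute.*

*(b) For large $u$ there are operators $A_1$ and $H_e=PH_eP$ such that*

$$
\mathcal T|H|=2\langle\Lambda_i\rangle+\mathcal TA_1+\mathcal T_P|H_e| .
$$

*The operators $A_1$, $H_e-L$ and $A_2=F(H_e)-F(L)$ have local norms at most $B'/u$, where $B'$ depends only on $Y,p_0,\Omega$. At $\phi_*$, $H_e^2=E_-(k)^2P$.*

*3. The lowest energies.* A general texture can produce zero modes, so $|H_e|$ cannot be expanded in powers of $1/u$. We write instead

$$
|H_e|=F(H_e)+r(H_e^2),\qquad r(x)=\sqrt x-\sqrt{x+\Omega^2}.
$$

The function $r$ is concave.

The antiunitary map $\tilde A=\tau_yA^*\tau_y$ exchanges $P$ and $P^\perp$. So $X=H_e^2+\tilde H_e^2$ acts on the full space, and $\mathcal T_P\,r(H_e^2)=\frac12\mathcal T\,r(X)$. At $\phi_*$ it equals the scalar $X_*=E_-(k)^2$, for every direction $\mathbf n$. The tangent inequality for a concave function under the trace gives

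$$
\mathcal T_P|H_e|\le\mathcal T_PF(L)+\mathcal TA_2+\tfrac12\mathcal T\big[r(X_*)+r'(X_*)(X-X_*)\big], \tag{14}
$$

with equality at $\phi_*$.

Since $E_-\ge|\mathbf g|/2$, the real space kernel of $r'(X_*)$ is bounded by

$$
\int r'(X_*)\le\int\Big(\frac1{|\mathbf g|}-\frac1{\sqrt{g^2+4\Omega^2}}\Big)=O(\Omega).
$$

For large $u$, $\|X\|_{\rm loc}$ is bounded by a constant depending only on $Y$. Lemma 2(a) therefore applies to the last term of Eq. (14), with an error $O(\Omega)\mathcal D$.

*4. Collecting terms.* Insert Lemma 2(b) and Eqs. (13) and (14) into Eq. (12). The terms $\Lambda_i$ cancel. The remaining explicit on-site terms are quadratic in $p_i-p_*$, with leading coefficient $1-w/4>3/4$. All the inequalities are equalities at $\phi_*$, so

$$
\mathcal L[\phi]-\mathcal L[\phi_*]\ge b_*\langle p_i-p_*\rangle+\Big(\frac w{800}-B\Omega-\frac{B''}u\Big)\mathcal D. \tag{15}
$$

Here $b_*$ is independent of $\phi$, $B$ depends only on $Y$, and $B''$ depends on $Y,p_0,\Omega$. Choose $\Omega$ small and then $u$ large. The bracket is then at least $2\kappa>0$, with $\kappa$ depending only on $Y$. In particular, $\kappa$ does not depend on $p_0$.

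To find $b_*$, take a Néel configuration with constant $p$. Then $\mathcal L=W(m,\Lambda)-(m-y)p$, and by Eq. (9)

$$
\frac{d\mathcal L}{dp}\Big|_{p_*}=-p_*+uq_*+p_*-(m_*-y)=0 .
$$

Eq. (15) holds for both signs of $p-p_*$, so $b_*=0$. We conclude that $E(\Gamma)\ge e(h)+2\kappa\mathcal D$ for the states considered so far.

*5. Sites with small $p_i$.* Now let $\Gamma$ be arbitrary, and let $f$ be the density of sites with $p_i<p_0$. Define $\Gamma'$ by decoupling these sites and putting a single $\uparrow$ fermion on each. They then have $p_i=q_i=0$, and we keep their $\mathbf n_i$.

The inequality $\Gamma^2\le\Gamma$ implies

$$
\sum_{j\ne i}{\rm tr}\,\Gamma_{ij}\Gamma_{ji}\le{\rm tr}(\Gamma_{ii}-\Gamma_{ii}^2)\le2(p_i+q_i).
$$

Each removed bond thus had energy $O(\sqrt{p_0})$. Each removed on-site term in Eq. (2) was at least $-2Yp_0$. Hence

$$
E(\Gamma)\ge E(\Gamma')-O(\sqrt{p_0})f\ge e(h)+2\kappa\mathcal D'-O(\sqrt{p_0})f ,
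$$

where $\mathcal D'$ is evaluated in $\Gamma'$. We have $\mathcal D'\ge\mathcal D$ and $\mathcal D'\ge p_*^2f$, and $p_*$ is bounded below by Eq. (11). Taking $p_0$ small, before fixing $u_0$, proves Eq. (4).

If $E(\Gamma)=e(h)$, then $\phi=\phi_*$ and Eq. (12) is an equality. This forces $\Gamma$ to be the negative spectral projection of $H_*$. At $h_{c1}$ and $h_{c2}$ the zero modes have measure zero and do not affect this conclusion. The theorem is proved. ∎

## V. Experimental signatures

Inside the window, the on-site pair amplitude and the polarization $S^z$ are both $1/4+O(t/u)$. The pairing field is therefore about $u/4$, and the topological gap is on the exchange scale $t^2/u$.

Across the whole interval $|y|\le Y$, Eq. (11) gives the continuous polarization curve

$$
S^z=\frac14+\frac14\int\frac{y}{\sqrt{y^2+g^2}}+O(1/u).
$$

Its derivative has kinks at $h_{c1}$ and $h_{c2}$, by Eq. (6). A spin-resolved density measurement could distinguish this curve from the jump near $u/4$ in the pairing-only theory.

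The minimizers form a sphere. Its equator consists of superfluids, and its poles are charge ordered Chern insulators. Because of this $O(3)$ degeneracy, we do not expect a Kosterlitz-Thouless transition at exactly half filling unless the pseudo-spin symmetry is broken.

## VI. Conclusions and discussions

The $C=2$ TSF is not confined to weak interaction. For strong SOC it is the unrestricted HFB ground state, in a window of fields, at every sufficiently large attraction. Eq. (4) excludes Fulde-Ferrell-Larkin-Ovchinnikov states, stripes, vortex or skyrmion crystals and phase separation throughout $|h-u/2|\le Yt$. The upper transition is a Dirac transition into a second trivial superfluid, unlike the weak coupling transition into the BI in Ref. [2].

Some lower bound on the SOC is necessary. Take $\alpha=\beta$ and $y=0$, choose parallel pseudo-spins, and fill the Fermi sea of $L=\xi P$ with $q_i=0$. The right side of Eq. (2) is then $-8\cos\alpha/\pi^2$. For the uniform superfluid it is $-\frac12\int|\mathbf g|+O(1/u)\ge-\sin\alpha+O(1/u)$. So the uniform superfluid is not the minimizer at large $u$ when $\tan\alpha<8/\pi^2$. The sharp threshold is open.

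The result has three limitations:

- Like Ref. [2], it is a mean field result. Apart from the symmetry and Eq. (3), we make no claim about the exact many-body ground state.
- We have not estimated $u_0$.
- At intermediate coupling we have shown only that a self-consistent $C=2$ solution exists, not that it is the global minimum.

## Appendix A: Proof of Lemma 1

*1. Reflection inequality.* The operator $L$ has two states per site, on-site blocks $v_i=-m_i\sigma_z$, and nearest neighbor blocks $L_{ij}$. For $j=i+a$, write the polar decomposition

$$
L_{ij}=T_{i,a}^{1/2}\,V_{ij}\,T_{j,-a}^{1/2},
$$

with $V_{ij}$ unitary, $T_{i,a}=(L_{ij}L_{ij}^\dagger)^{1/2}$ and $T_{j,-a}=(L_{ij}^\dagger L_{ij})^{1/2}$. Call $s_i=(v_i,T_{i,\pm\hat x},T_{i,\pm\hat y})$ the *star* of site $i$.

Work on a large even torus, and let $Z=|\det(i\omega+L)|$ with $\omega>0$. Cut the torus into halves with operators $L_1,L_2$, coupled by $R_1VR_2$. Here $R_{1,2}\ge0$ collect the matrices $T^{1/2}$ on the two boundaries. With $G_j=R_j(i\omega+L_j)^{-1}R_j$,

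$$
Z=\big|\det(i\omega+L_1)\det(i\omega+L_2)\det(1-G_1VG_2V^\dagger)\big| .
$$

The Cauchy-Binet formula and the Schwarz inequality give

$$
|\det(1-G_1VG_2V^\dagger)|^2\le\det(1+G_1G_1^\dagger)\det(1+G_2G_2^\dagger).
$$

Thus $Z^2\le Z_1Z_2$. In $Z_j$, half $j$ is kept, the other half is the mirror image of $-L_j$, and the crossing bonds are $R_j^2$. This is a determinant form of Lieb's inequality [9].

*2. Chessboard estimate.* For a star $s$, define a $\pi$-flux operator $L_s$ as follows:

- its on-site blocks are $\varepsilon_iv$;
- its horizontal bonds alternate between $(-1)^{i_y}T_{\hat x}$ and $(-1)^{i_y}T_{-\hat x}$;
- its vertical bonds alternate between $T_{\hat y}$ and $T_{-\hat y}$.

On a torus with $M$ sites, let $Z(s)$ be the largest value of $|\det(i\omega+L_s)|^{1/M}$ over periodic and antiperiodic boundary conditions. Mirror images of $s$ have the same $Z(s)$.

Maximize $Z/\prod_iZ(s_i)$ over all unitaries $V_{ij}$ and all assignments of the given stars and their mirror images. By $Z^2\le Z_1Z_2$, reflecting a maximizer gives a maximizer. Successive reflections double a run of mirror-image columns until it fills the torus. We then do the same with rows.

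The result is some $L_s$, up to signs on whole lines of bonds. These signs can be gauged into the boundary conditions. So the maximum is at most 1.

Now take the infinite volume limit at fixed $\omega$, and use

$$
F(x)=\Omega+\frac1\pi\int_0^\infty\ln\Big(1+\frac{x^2}{\omega^2+\Omega^2}\Big)d\omega .
$$

This gives $\mathcal T_PF(L)\le\langle\mathcal TF(L_{s_i})\rangle$.

*3. One star.* In Bloch form, with five anticommuting $4\times4$ matrices $\gamma_0,\gamma_a,\gamma_a'$,

$$
L_s=\gamma_0v+\sum_a\big[\gamma_a(T_a+T_{-a})\cos\theta_a+\gamma_a'(T_a-T_{-a})\sin\theta_a\big].
$$

The cross terms in $L_s^2$ are traceless. Shift the momenta so that $g^2=4\sum_a\lambda_a^2\cos^2\theta_a$, and put $w_a=-\int\cos2\theta_a/\mathcal E$. We have $w_a\ge0$, since $1/\mathcal E$ decreases with $\cos2\theta_a$.

The inequality $F(x)\le\mathcal E+(x^2+\Omega^2-\mathcal E^2)/2\mathcal E$ yields

$$
\begin{aligned}
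\mathcal TF(L_s)\le{}&2\int\mathcal E+w(m_i^2-m_*^2)\\
&+\tfrac12\sum_a\Big[(w-w_a)\big({\rm tr}\,T_a^2+{\rm tr}\,T_{-a}^2-4\lambda_a^2\big)+w_a{\rm tr}(T_a-T_{-a})^2\Big].
\end{aligned}
$$

Use ${\rm tr}(T_a-T_{-a})^2\le2\sum_\pm{\rm tr}(T_{\pm a}-\lambda_a)^2$. Each bond belongs to two stars, so it contributes at most

$$
(w-w_a)({\rm tr}\,T^2-2\lambda_a^2)+2w_a{\rm tr}(T-\lambda_a)^2. \tag{A1}
$$

*4. One bond.* The range of $P_i$ is spanned by $|{\downarrow},\mathbf n_i\rangle$ and $|{\uparrow},-\mathbf n_i\rangle$. Let $z=|\langle\mathbf n_i|\mathbf n_j\rangle|=|\mathbf n_i+\mathbf n_j|/2$. In this basis,

$$
|\det L_{ij}|=|t_a^2z^2-\lambda_a^2(1-z^2)|,\qquad {\rm tr}\,L_{ij}^\dagger L_{ij}=2t_a^2z^2+2\lambda_a^2(1-z^2).
$$

So $T$ has eigenvalues $|t_az\pm\lambda_a\sqrt{1-z^2}|$. It follows that ${\rm tr}\,T^2-2\lambda_a^2=-2(\lambda_a^2-t_a^2)z^2$, and

$$
\frac{{\rm tr}(T-\lambda_a)^2}{2z^2}=
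\begin{cases}
t_a^2+\lambda_a^2\,\dfrac{1-\sqrt{1-z^2}}{1+\sqrt{1-z^2}},& z\le\lambda_a,\\[2mm]
t_a^2-\lambda_a^2-2t_a\lambda_a/z+2\lambda_a^2/z^2,& z\ge\lambda_a .
\end{cases}
$$

The first expression increases with $z$ and the second decreases. The maximum is $t_a^2+(1-t_a)^2$, attained at $z=\lambda_a$. For $t_a\le1/2$ this is at most $\lambda_a^2-t_a^2$, and also $2(\lambda_a^2-t_a^2)\ge1$. Provided $w>3w_a$, Eq. (A1) is therefore at most $-(w-3w_a)z^2$.

*5. The integrals.* It remains to show that $w-3w_a\ge w/50$. Let

$$
J=\cos^2\theta_1+\cos^2\theta_2=1+\cos(\theta_1+\theta_2)\cos(\theta_1-\theta_2).
$$

The odd moments of $J-1$ vanish. The even ones are $\beta_j^2$, where $\beta_j=\binom{2j}{j}4^{-j}\le(\pi j)^{-1/2}$. The binomial series give

$$
\int J^{-1/2}=\sum_{j\ge0}\beta_{2j}\beta_j^2\le1+\frac3{32}+\frac1{\pi\sqrt{2\pi}}\sum_{j\ge2}j^{-3/2}<1.30,
$$

$$
\int J^{1/2}\ge1-\frac1{32}-\frac9{64}\Big(\frac78-\frac1{\sqrt2}\Big)>0.945 .
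$$

The second line uses $\sum_{j\ge1}\big|\binom{1/2}{2j}\big|=1-1/\sqrt2$ and $\beta_j^2\le9/64$ for $j\ge2$. Since $\mathcal E\ge\sqrt{3J}$, the first line gives $w<1$.

Let $\bar{\mathcal E}^2=\Omega^2+m_*^2+2(\lambda_1^2+\lambda_2^2)J$. The weight $1/\bar{\mathcal E}$ is $J^{-1/2}$ times an increasing function of $J$. By Chebyshev's correlation inequality, the mean of $J$ under this weight exceeds $0.945/1.30$.

Finally, $\mathcal E^2=\bar{\mathcal E}^2(1+\delta)$, where $|\delta|\le1/7$ and $\delta$ is odd under $\theta_1\leftrightarrow\theta_2$. Hence

$$
w-w_a=\int\frac{2\cos^2\theta_a}{\mathcal E}\ge\sqrt{\tfrac78}\int\frac J{\bar{\mathcal E}},\qquad w\le\frac12\Big(\sqrt{\tfrac78}+\sqrt{\tfrac76}\Big)\int\frac1{\bar{\mathcal E}} .
$$

Dividing these gives

$$
\frac{w-w_a}w\ge\frac2{1+\sqrt{4/3}}\cdot\frac{0.945}{1.30}>0.674 .
$$

So $w-3w_a>w/50$, and Eq. (13) follows. At $\phi_*$ one has $L^2=(g^2+m_*^2)P$, which gives equality. ∎

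## Appendix B: Proof of Lemma 2

*1. The norm.* A *term of range $R$* is an operator $A_R[\phi]$ with three properties:

- its block $(i,j)$ vanishes for $|i-j|>R$;
- that block depends only on the fields within distance $R$ of both $i$ and $j$;
- it is covariant under translations and pseudo-spin rotations.

Put $|A_R|=\sup\|A_R\|+\sup\|A_R'\|+\frac12\sup\|A_R''\|$. Primes denote derivatives along any motion in which each $\phi_i\in S^2\times[0,1]$ follows a geodesic with speed at most 1. Define

$$
\|A\|_{\rm loc}=\inf\sum_R(1+R)^6|A_R| ,
$$

with the infimum over decompositions $A=\sum_RA_R$. Ranges add under products, so the Leibniz rule makes this a Banach algebra norm. It is unchanged by $A\mapsto A^\dagger$ and $A\mapsto\tilde A$.

*2. Part (a).* The contribution of $A_R$ at site $i$ is $\sum_j\chi(i-j)\,{\rm tr}A_R(j,i)$. Its first two derivatives are $O((1+R)^2|A_R|)$. Expand it about the Néel configuration $\phi_j=(\varepsilon_i\varepsilon_j\mathbf n_i,p_*)$.

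By covariance, the constant term is independent of $i$ and $\mathbf n_i$. The derivative with respect to any $\mathbf n_j$ is a tangent vector invariant under rotations about $\mathbf n_i$, so it vanishes. The derivative with respect to $p_j$ is a number depending only on $j-i$, and these terms average to a multiple of $\langle p_i-p_*\rangle$.

The Taylor remainder is bounded by

$$
O\big((1+R)^2|A_R|\big)\sum_{|j-i|\le R}\big[\,|\mathbf n_j-\varepsilon_i\varepsilon_j\mathbf n_i|^2+(p_j-p_*)^2\big].
$$

Telescoping along lattice paths bounds its site average by $O((1+R)^6|A_R|\,\mathcal D)$. Summing over $R$ proves (a).

*3. Part (b).* Write $H=uV_0+H_1$, where

$$
V_0=-\sigma_z\vartheta(p_i)P^\perp,\qquad H_1=K-\sigma_z(m_iP+yP^\perp).
$$

The spectrum of $V_0$ lies in $\{0\}\cup\pm[p_0/2,1]$. Call the corresponding projections $P,P_+,P_-$. On fixed contours around these three sets, the Neumann series for the resolvent of $V_0+H_1/u$ converges in $\|\cdot\|_{\rm loc}$. So the Riesz projections $\Pi_0,\Pi_\pm$ of $H$ are convergent series in $1/u$ in that norm.

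The high energy part of $\mathcal T|H|$ is $\mathcal T[(\Pi_+-\Pi_-)H]$. Its term of order $u$ is $2u\langle\vartheta\rangle$. At order 1, $\mathcal T[(P_+-P_-)H_1]=2y$. The first correction to $\Pi_\pm$ is off-diagonal with respect to $P_\pm$, so it has zero trace against $V_0$. These terms sum to $2\langle\Lambda_i\rangle$. We call the remaining operator $A_1$, and its local norm is $O(1/u)$.

Kato's unitary [13],

$$
\mathcal U=\big[\Pi_0P+(1-\Pi_0)P^\perp\big]\big[1-(\Pi_0-P)^2\big]^{-1/2}=1+O(1/u),
$$

maps the range of $P$ onto that of $\Pi_0$. Set $H_e=P\,\mathcal U^\dagger H\mathcal U P$. Since $V_0P=0$,

$$
uP\,\mathcal U^\dagger V_0\,\mathcal UP=uP(\mathcal U-1)^\dagger V_0(\mathcal U-1)P=O(1/u).
$$

Therefore $H_e=PH_1P+O(1/u)=L+O(1/u)$.

At $\phi_*$, we have $H^2\Pi_0=E_-^2\Pi_0$. The function $E_-^2$ is invariant under $k\to k+(\pi,\pi)$, so it commutes with $\mathcal U$. Hence $H_e^2=E_-^2P$.

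For $A_2$, take a contour at distance $\Omega/2$ from a real interval containing the spectrum of $L$ for all $\phi$. The function $F$ is analytic inside it. For $z$ on the contour and a large constant $B_0$,

$$
(L-z)^{-1}=\frac{L-\bar z}{B_0}\sum_{n\ge0}\Big(1-\frac{|L-z|^2}{B_0}\Big)^n .
$$

The $n$-th power has range at most $2n$. Its first two derivatives are $O(n^2\varrho^{\,n})$, with $\varrho<1$ uniform in $\phi$. The series therefore converges in $\|\cdot\|_{\rm loc}$. The resolvent identity and Cauchy's formula then give $\|F(H_e)-F(L)\|_{\rm loc}=O(1/u)$. ∎

## References

[1] M. Sato, Y. Takahashi and S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009).

[2] Yu Yi-Xiang, F. Sun, J. Ye and N. Song, arXiv:1609.06554; published by the first three authors as Phys. Rev. B **98**, 174506 (2018).

[3] *Phase diagram, band structure and density of states in two-dimensional attractive Fermi-Hubbard model with Rashba spin-orbit coupling*, arXiv:2211.16974.

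[4] T. D. Stanescu, S. Tewari and V. W. Scarola, arXiv:2408.16210.

[5] Y. Nagai, S. Hoshino and Y. Ota, arXiv:1602.06087; P. Doak *et al.*, arXiv:2212.07251.

[6] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[7] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

[8] J. He, Y.-H. Zong, S.-P. Kou, Y. Liang and S. Feng, Phys. Rev. B **84**, 035127 (2011); T. I. Vanhala *et al.*, Phys. Rev. Lett. **116**, 225305 (2016); M. Ebrahimkhas *et al.*, arXiv:2006.09515 and arXiv:2209.04730.

[9] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); N. Macris and B. Nachtergaele, arXiv:cond-mat/9604043.

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[11] L. Goller and M. Porta, arXiv:2501.10065; S. Bachmann, L. Goller and M. Porta, arXiv:2611.14658.

[12] K. Li, arXiv:1901.06914; S. Moudgalya, N. Regnault and B. A. Bernevig, arXiv:2004.13727.

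[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Sec. I.4.6.
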